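\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bv}{\mathbf v}
\newcommand{\vf}{\mathring v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tst}{t_{\rm st}}

\title{Sharp Exit Times for Planar Waves in Stochastic Reaction-Diffusion Systems}
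\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how long a spectrally stable planar wave on $\R^d$, $d\ge2$, survives transversely localised multiplicative noise of small intensity $\sigma$. In $H^k$ it persists for times of order $\sigma^{-8/(5-d)}$ if $d\le4$, and $\exp(c/\sigma^2)$ if $d\ge5$. This doubles the exponents of van den Bosch and Hupkes for $d\le4$ and replaces their stretched exponential for $d=5$ by a full one. In a uniformly local norm the timescales become $\sigma^{-4}$ for $d=2$ and $\exp(c/\sigma^2)$ for all $d\ge3$. None of these timescales can be improved. For stationary noise we find the leading-order asymptotics of the exit time, including the constant; in the polynomial cases this requires an explicit drift coefficient to be non-zero. Unequal diffusion coefficients and cross-diffusion are allowed.
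\end{abstract}

\section{Introduction}
This paper concerns the lifetime of planar waves in stochastic reaction-diffusion systems
\begin{equation}\label{eq:u}
\mathrm du=[D\Delta u+f(u)]\dd t+\sigma g(u)\dd W^Q_t,
\end{equation}
where $u(x,y,t)\in\R^n$, $(x,y)\in\R\times\R^{d-1}$ and $d\ge2$. For $\sigma=0$ the system is assumed to have a spectrally stable solution $\Phi_0(x-c_0t)$, and the noise is localised in $y$. We ask how long $u$ stays near this wave when $\sigma$ is small.

For $D=I$ and $k>d/2+1$, van den Bosch and Hupkes \cite[Thm.~1.1]{BH} proved that $u$ stays close in $H^k$ on the timescales in the first row of Table~\ref{tab}. Our first result gives the second row. Its hypotheses are implied by theirs, and it covers the unequal diffusion coefficients that were announced without proof in \cite{BH}.

\begin{theorem}[see \S\ref{sec:main}]\label{thm:intro}
Let $k>d/2$ be an integer and assume \textup{(Hf)}, \textup{(HTw)}, \textup{(HTr)} and \textup{(Hg)} with $\cX=H^k$. There is a $\kappa>0$ with the following property. If $0<\eta<1$, if $\|u(0)-\Phi_0\|_{H^k}^2\le\kappa\eta$, and if $\sigma>0$ is small enough in terms of $\eta$, then
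\[
\bP\Big(\sup_{0\le t\le T(\eta,\sigma)}\|u(t)-\Phi_0(\cdot-c_0t)\|_{H^k}^2>\eta\Big)\le
\begin{cases}\exp(-\kappa\eta/\sigma^2),&d\ge3,\\ \exp(-\kappa(\eta/\sigma)^{2/3}),&d=2,\end{cases}
\]
where
\[
T(\eta,\sigma)=\begin{cases}\exp(\kappa\eta/\sigma^2),&d\ge5,\\ \kappa\,(\eta/\sigma^4)^{2/(5-d)},&2\le d\le4.\end{cases}
\]
\end{theorem}

These timescales are the true ones. Let $\tau_\eta$ be the first time at which the squared distance to the wave exceeds $\eta$. For noise that is stationary in the frame of the wave, Theorem~\ref{thm:sharp} shows that
\begin{equation}\label{eq:asy}
\tau_\eta\sim\Big(\frac{\eta}{C_*^2\fa^2\sigma^4}\Big)^{2/(5-d)}\quad(2\le d\le4),\qquad
\log\tau_\eta\sim\frac{\eta}{2\Lambda_*\sigma^2}\quad(d\ge5)
\end{equation}
in probability, as first $\sigma$ and then $\eta$ tends to zero. The constants $C_*$, $\fa$ and $\Lambda_*$ are explicit in terms of the linearised flow. The first formula requires $\fa\ne0$, which we verify for an Allen--Cahn front driven by noise from the class in \cite{BH}.

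The polynomial lifetimes for $d\in\{3,4\}$ are a feature of the $H^k$-norm, which adds up a small displacement of the wave over a large region. For a norm $H^k_{\rm ul}$ that is uniformly local in $y$, and still dominates the supremum norm, the same proof gives the third row of Table~\ref{tab}. This row is sharp in the same sense.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}\hline
&$d=2$&$d=3$&$d=4$&$d=5$&$d>5$\\\hline
$H^k$, from \cite{BH}&$\sigma^{-4/3+\epsilon}$&$\sigma^{-2+\epsilon}$&$\sigma^{-4+\epsilon}$&$e^{c/\sigma^{2/3}}$&$e^{c/\sigma^2}$\\\hline
$H^k$, this paper&$\sigma^{-8/3}$&$\sigma^{-4}$&$\sigma^{-8}$&$e^{c/\sigma^2}$&$e^{c/\sigma^2}$\\\hline
$H^k_{\rm ul}$, this paper&$\sigma^{-4}$&$e^{c/\sigma^2}$&$e^{c/\sigma^2}$&$e^{c/\sigma^2}$&$e^{c/\sigma^2}$\\\hline
\end{tabular}
\caption{Timescales of persistence for fixed $\eta$.}\label{tab}
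\end{table}

\paragraph{Earlier work} Without noise and for $D=I$, Kapitula \cite{Kap} proved stability by writing the solution as $\Phi_0(x-c_0t-\theta(y,t))$ plus a remainder $v$. General diffusion matrices and bounded perturbations were treated recently by de Rijk and van Winden \cite{RW}, also without noise. With noise, exponentially long timescales are known on the line \cite{HH,Mac} and on cylinders \cite{BH2}, where there is a spectral gap. The only stochastic result of this type on $\R^d$ that we know of is \cite{BH}.

\paragraph{Evolution of the perturbation} The analysis in \cite{BH} uses Kapitula's decomposition, in which the phase equation contains a term of size $\|v\|\|\theta\|$. The second row of Table~\ref{tab} appears there as a heuristic upper limit, but a scalar toy model led the authors to suggest that the mixed term prevents it from being reached. Theorem~\ref{thm:intro} shows that this does not happen for \eqref{eq:u}. The toy model replaces $v$ by its absolute value, which destroys a cancellation.

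We remove the mixed term by shifting the solution instead of the wave. The nonlinearity is then quadratic in $\bv=(v,\nabla_y\theta,\partial_t\theta)$ and does not contain $\theta$ itself. This inverse modulation, together with a temporal cut-off in the definition of $\theta$, comes from the deterministic theory of periodic waves; see Johnson and Zumbrun \cite{JZ}. Inverse modulation is applied to planar fronts in \cite{RW}. It loses derivatives, which we recover by a stochastic version of Zumbrun's forward-modulated damping estimate \cite{Zum}. In the stochastic setting the cut-off has an extra benefit: $\theta$ is differentiable in time, so no It\^o corrections arise.

\paragraph{Bounds on time windows} We control the integral of $\|\bv\|^2$ over every time window. Up to a constant, it is at most $\sigma^2$ times the length of the window, plus an allowance for rare bursts of noise. Such bounds are preserved by convolution, and this closes the nonlinear argument in all dimensions and in both norms at once. They play the role of the weighted integrals in \cite{BH}. The stochastic input is a concentration inequality obtained from F\"ollmer's entropy formula \cite{Leh}, in the manner of \cite{DGW}.

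\paragraph{The exit mechanism} In the polynomial cases, the quadratic terms average to a localised source of total mass $\sigma^2\fa$ in the heat equation for $\theta$. The wave develops a deterministic bulge, which causes the exit. The coefficient $\fa$ is the analogue of the noise-induced drift of one-dimensional waves \cite{HH2,AM}. In the exponential cases, the exit is a rare excursion of the linearised Gaussian process.

\paragraph{Outlook} Three questions are not settled here. When $\fa=0$, we only show that the exit takes longer than the polynomial timescale. The relative error in \eqref{eq:asy} vanishes as $\eta\to0$, but we do not identify a limit for fixed $\eta$. Finally, for $d=2$ we do not know how long the solution remains close to a curved front after times of order $\sigma^{-4}$.

\paragraph{Organisation} Hypotheses and precise results are in \S\ref{sec:main}, and the phase is constructed in \S\ref{sec:evol}. Stochastic and deterministic convolutions are estimated in \S\ref{sec:stoch} and \S\ref{sec:det}. Persistence is proved in \S\ref{sec:stab} and the exit time asymptotics in \S\ref{sec:sharp}. The appendices contain the linear estimates and the examples.

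\section{Main results}\label{sec:main}
Put $m=d-1$ and fix an integer $k>d/2$, so that $k\ge2$. Function spaces without a subscript refer to $\R^d$, and the subscripts $x$ and $y$ refer to $\R$ and $\R^m$. We write $\nabla$ for the gradient in $y$, and set
\[
\|\phi\|_{H^k}^2=\sum_{|\gamma|\le k}\|\partial^\gamma\phi\|_{L^2}^2,\qquad
\|\phi\|_{H^k_{\rm ul}}=\sup_{y_0\in\R^m}\|\phi\|_{H^k(\R\times(y_0+(0,1)^m))}.
\]
For a constant or $y$-dependent $\theta$, the shift $[T_\theta\phi](x,y)=\phi(x-\theta(y),y)$ is an isometry of $L^2$. We treat two settings simultaneously:
\[
(\cX,\cP,\mu)=(H^k,L^2_y,m/4)\qquad\text{or}\qquad(\cX,\cP,\mu)=(H^k_{\rm ul},L^\infty_y,m/2).
\]
The solution is measured in $\cX$ and the phase in $\cP$. The number $\mu$ is the decay rate of the heat semigroup from $L^1_y$ to $\cP$.

\subsection{Deterministic assumptions}
\begin{itemize}
\item[(Hf)] The matrix $D+D^\top$ is positive definite, $f\in C^{k+2}(\R^n;\R^n)$ and $f(u_\pm)=0$.
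\item[(HTw)] The profile $\Phi_0$ solves $D\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$, and $(\Phi_0,\Phi_0')\to(u_\pm,0)$ exponentially as $x\to\pm\infty$. The operator $\cL_{\rm tw}=D\partial_x^2+c_0\partial_x+f'(\Phi_0)$ on $L^2_x$ has an algebraically simple eigenvalue at zero with eigenfunction $\Phi_0'$. The rest of its spectrum lies in a half-plane $\{\operatorname{Re}z\le-\beta_0\}$ with $\beta_0>0$.
\end{itemize}
It follows that $\Phi_0'\in H^{k+3}_x$. Let $\psi\in H^2_x$ be the kernel element of the adjoint operator with $\langle\Phi_0',\psi\rangle_{L^2_x}=1$. As in \cite{RW}, we exclude transverse instabilities.
\begin{itemize}
\item[(HTr)] We have $\nu:=\langle D\Phi_0',\psi\rangle_{L^2_x}>0$. For every $\xi\in\R^m\setminus\{0\}$, the spectrum of $\cL_\xi=\cL_{\rm tw}-|\xi|^2D$ lies in the open left half-plane.
\end{itemize}
For $D=I$ this follows from (HTw), and $\nu=1$. The operator $\cL=\cL_{\rm tw}+D\Delta_y$ generates an analytic semigroup $S(t)$ on $L^2$ and on $H^k$.

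\subsection{Stochastic assumptions}
Let $(e_j)$ be an orthonormal basis of the Cameron--Martin space $\mathcal W_Q$ of the noise. Thus $W=W^Q=\sum_je_j\beta_j$ with independent Brownian motions $\beta_j$, and we use their augmented filtration. We write $HS(\mathcal H)$ for the Hilbert--Schmidt operators from $\mathcal W_Q$ to $\mathcal H$. In the frame of the wave, the noise coefficient is
\[
G(t,w)=T_{-c_0t}\,g\big(T_{c_0t}(\Phi_0+w)\big).
\]
\begin{itemize}
\item[(Hg)] The map $G$ is measurable in $t$. There is a $K_g\ge1$ such that, for all $t\ge0$ and all $w,\tilde w\in H^k$ of $\cX$-norm at most one,
\[
\|G(t,w)\|_{HS(H^k)}\le K_g,\qquad\|G(t,w)-G(t,\tilde w)\|_{HS(H^k)}\le K_g\|w-\tilde w\|_\cX.
\]
In addition, $\sum_j\|\psi^\top G(t,w)e_j\|_{L^1}^2\le K_g^2$ if $\cX=H^k$, and $\sum_j\|G(t,w)e_j\|^2_{L^1_yL^2_x}\le K_g^2$ if $\cX=H^k_{\rm ul}$.
\end{itemize}
For $\cX=H^k$, this is conditions (HgQ) and (H$L^1$) of \cite{BH} written in the moving frame, without their commutation relation. The version for $H^k_{\rm ul}$ is stronger, and is verified for weighted noise in Appendix~\ref{app:ex}. The last hypothesis is only used for the exit time asymptotics.
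\begin{itemize}
\item[(HSt)] The covariance $G(t,0)G(t,0)^*$ is independent of $t$.
\end{itemize}
It holds if $c_0=0$, or if the noise is translation invariant in $x$. We write $G_0=G(0,0)$ and $g_j=G_0e_j$.

\subsection{Characterisation of solutions}
The perturbation $w(t)=T_{-c_0t}u(t)-\Phi_0$ satisfies
\begin{equation}\label{eq:w}
\mathrm dw=[\cL w+F_{\rm nl}(w)]\dd t+\sigma G(t,w)\dd W,\qquad F_{\rm nl}(w)=f(\Phi_0+w)-f(\Phi_0)-f'(\Phi_0)w,
\end{equation}
with a deterministic initial condition $w_0\in H^k$. Replace the argument of $F_{\rm nl}$ and $G$ by $w/\max\{1,\|w\|_\cX\}$. Since $H^k$ is an algebra on $\R^d$ and on each column $\R\times(y_0+(0,1)^m)$, the coefficients become locally Lipschitz on $H^k$ with linear growth. Hence there is a unique global mild solution with continuous paths in $H^k$; see \cite[Ch.~7]{DZ}. It solves \eqref{eq:w} until $\|w\|_\cX$ reaches one. For $0<\eta<1$ we can therefore define
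\[
\tau_\eta=\inf\{t\ge0:\|w(t)\|_\cX^2>\eta\},\qquad\text{where}\quad\|w(t)\|_\cX=\|u(t)-\Phi_0(\cdot-c_0t)\|_\cX.
\]

\subsection{Tail estimates and exit time asymptotics}
Set
\[
\fd_\gamma(T)=\int_0^T(1+t)^{-\gamma}\dd t,\qquad\fl(T)=\begin{cases}1,&d\ge3,\\\fd_{2\mu}(T),&d=2.\end{cases}
\]
For $d=2$, the factor $\fl(T)$ is of order $\sqrt T$ if $\cX=H^k$ and of order $\log T$ if $\cX=H^k_{\rm ul}$.

\begin{theorem}[see \S\ref{sec:stab}]\label{thm:tail}
Assume \textup{(Hf)}, \textup{(HTw)}, \textup{(HTr)} and \textup{(Hg)}. There is a $\kappa_0>0$ such that
\[
\bP(\tau_\eta\le T)\le T\exp\Big(-\frac{\kappa_0\eta}{\sigma^2\fl(T)}\Big)
\]
for all $0<\eta<1$, $\sigma>0$ and integers $T\ge2$ with $\|w_0\|_{H^k}^2\le\kappa_0\eta$ and $\sigma^2\fd_\mu(T)\le\kappa_0\sqrt\eta$.
\end{theorem}

The corresponding bound in \cite{BH} has $\fd_\mu(T)^2$ in place of $\fl(T)$, and so requires $\sigma\fd_\mu(T)\lesssim\sqrt\eta$. For $\mu<1$, which means $d\le4$ for $H^k$ and $d=2$ for $H^k_{\rm ul}$, we define
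\begin{equation}\label{eq:a}
\fa=-\frac12\lim_{t\to\infty}\sum_j\int_0^t\!\!\int_{\R^d}\psi^\top f''(\Phi_0)[S(s)g_j,S(s)g_j]\dd x\dd y\dd s
\end{equation}
and $C_*=c_*\|\Phi_0'\|_{H^k_x}$, where
\[
c_*^2=(4\pi\nu)^{-m/2}\int_0^1\!\!\int_0^1(s+s')^{-m/2}\dd s\dd s'\quad\text{if }\cX=H^k,\qquad c_*^2=\frac1{\pi\nu}\quad\text{if }\cX=H^k_{\rm ul}.
\]
For $\mu\ge1$ we define
\[
\Lambda_*=\sup_\zeta\int_0^\infty\sum_j\zeta\big(S(t)g_j\big)^2\dd t,
\]
where $\zeta$ runs over the linear functionals on $H^k$ with $|\zeta(\cdot)|\le\|\cdot\|_\cX$. We write $X\sim X'$ if for every $\epsilon>0$ there is an $\eta_0>0$ such that $\lim_{\sigma\downarrow0}\bP(|X/X'-1|>\epsilon)=0$ for each $0<\eta<\eta_0$.

\begin{theorem}[see \S\ref{sec:sharp}]\label{thm:sharp}
In the setting of Theorem~\ref{thm:tail}, assume also \textup{(HSt)} and $w_0=0$.
\begin{itemize}
\item[\rm(i)] Let $\mu<1$. The limit \eqref{eq:a} exists. For all $L,\epsilon>0$ and all sufficiently small $\eta$, the probability that
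\[
\big|\|w(t)\|_\cX-C_*|\fa|\sigma^2t^{1-\mu}\big|\le\epsilon\sqrt\eta\qquad\text{for all }0\le t\le L(\sqrt\eta/\sigma^2)^{1/(1-\mu)}
\]
tends to one as $\sigma\downarrow0$. In particular, if $\fa\ne0$, then
\[
\tau_\eta\sim\Big(\frac{\sqrt\eta}{C_*|\fa|\sigma^2}\Big)^{1/(1-\mu)}.
\]
\item[\rm(ii)] Let $\mu\ge1$ and $G_0\ne0$. Then $0<\Lambda_*<\infty$ and $\log\tau_\eta\sim\eta/(2\Lambda_*\sigma^2)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:tail} with $T=\lceil T(\eta,\sigma)\rceil$. For small $\sigma$, the quantity $\sigma^2\fd_\mu(T)$ is at most $C\kappa^{(5-d)/4}\sqrt\eta$ if $d\le4$, and at most $2\kappa\eta$ if $d\ge5$. So the hypotheses hold for small $\kappa$. For $d=2$ we have $\fl(T)\le C(\eta/\sigma^4)^{1/3}$. In each case the prefactor $T$ is absorbed by half of the exponent once $\kappa$ and $\sigma$ are small.
\end{proof}
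The third row of Table~\ref{tab} follows in the same way. From now on the hypotheses of Theorem~\ref{thm:tail} are in force. Constants $C$ may depend on the data in them, but not on $T$, $\sigma$, $\eta$, $w_0$ or the parameters $\lambda$ and $\varrho$ introduced below.

\section{Evolution of the perturbation}\label{sec:evol}
\subsection{The linear flow}
Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Define
\[
\Pi\phi=\langle\phi,\psi\rangle_{L^2_x},\qquad p(t)=\chi(t)e^{\nu t\Delta_y},\qquad J(t)=-p(t)\Pi,
\]
and
\[
\bK(t)\phi=\big(S(t)\phi+\Phi_0'J(t)\phi,\ \nabla J(t)\phi,\ J'(t)\phi\big)\in\bH:=L^2\times(H^{2k}_y)^m\times H^{2k+1}_y.
\]
For functions $\phi$ and operators $B\in HS(L^2)$ we write
\[
\|\phi\|_*=\|\phi\|_{L^2}+\|\phi\|_{L^1_yL^2_x},\qquad[B]^2=\sum_j\big(\|Be_j\|_{L^2}^2+\|\Pi Be_j\|_{L^1_y}^2\big).
\]

\begin{lemma}[see Appendix~\ref{app:lin}]\label{lem:lin}
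Let $a=3/4$ if $d=2$ and $a=1$ if $d\ge3$. For $t,t'\ge0$,
\begin{gather}
(1+t)\|\bK(t)\phi\|_\bH^2+\int_0^\infty\|\bK(s)\phi\|_\bH^2\dd s+\|J(t)\phi\|_\cP^2+\|S(t)\phi\|_{L^2}^2\le C\|\phi\|_{L^2}^2,\label{L1}\\
\|\bK(t)B\|_{HS(\bH)}\le C(1+t)^{-a}[B],\label{L2}\\
|\langle\bK(t)\phi,\bK(t')\phi'\rangle_\bH|\le C\big[(1+t+t')^{-1-\frac m2}+((1+t)(1+t'))^{-1-\frac m4}\big]\|\phi\|_*\|\phi'\|_*,\label{L3}\\
\|p(t)h\|_\cP+(1+t)^{1/2}\|\nabla p(t)h\|_\cP+(1+t)\|p'(t)h\|_\cP\le C(1+t)^{-\mu}\|h\|_{L^1_y},\label{L4}\\
|\langle p(t)h,p(t')h'\rangle_{L^2_y}|\le C(1+t+t')^{-m/2}\|h\|_{L^1_y}\|h'\|_{L^1_y}.\label{L5}
\end{gather}
\end{lemma}

\subsection{Nonlinearities}
Given $w\in H^k$ and a phase $\theta\in H^{2k+1}_y$ with time derivative $\dot\theta\in H^{2k+1}_y$, put
\[
\vf=\Phi_0+w-T_\theta\Phi_0,\qquad v=T_{-\theta}\vf,\qquad\bv=(v,\nabla\theta,\dot\theta).
\]
We measure their size by
\[
N=\|\vf\|_{H^k}+\|\nabla\theta\|_{H^{2k}_y}+\|\theta\|_\cP,\qquad Y^2=\|\vf\|_{H^k}^2+\|\bv\|_\bH^2.
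\]
The nonlinearities are $\cG=T_{-\theta}G(t,w)$ and
\begin{align*}
\cN&=F_{\rm nl}(v)+\dot\theta v_x-(\Delta_y\theta)Dv_x-2D\nabla\theta\cdot\nabla v_x+|\nabla\theta|^2D(\Phi_0''+v_{xx}),\\
\mathcal R&=f(T_\theta\Phi_0+\vf)-f(T_\theta\Phi_0)-f'(\Phi_0)\vf+(\dot\theta-(\Delta_y\theta)D)(T_\theta\Phi_0'-\Phi_0')+|\nabla\theta|^2DT_\theta\Phi_0''.
\end{align*}

\begin{lemma}\label{lem:nl}
For every $\theta\in H^{2k+1}_y$ we have
\begin{equation}\label{N0}
\big|\|\theta\Phi_0'\|_\cX-\|\theta\|_\cP\|\Phi_0'\|_{H^k_x}\big|\le C\|\nabla\theta\|_{H^{2k}_y}.
\end{equation}
There is a $\varrho_0\in(0,1)$ such that $N\le\varrho\le\varrho_0$ implies
\begin{gather}
\|w+\theta\Phi_0'-\vf\|_\cX\le CN^2,\qquad\|w\|_\cX\le CN\le1,\label{N1}\\
\|\cN\|_*\le CY^2,\qquad\|\mathcal R\|_{H^k}+\|\vf-v\|_{L^2}\le C\varrho Y,\label{N2}\\
[\cG]\le C,\qquad\|G(t,w)-G(t,0)\|_{HS(H^k)}+\|\cG-G(t,0)\|_{HS(L^2)}\le C\varrho.\label{N3}
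\end{gather}
\end{lemma}
\begin{proof}
We use $H^{2k}_y\subset W^{k,\infty}_y$ throughout. In \eqref{N0}, terms with a $y$-derivative are controlled by $\nabla\theta$, and so is the oscillation of $\theta$ on a unit cube.

Now let $N\le\varrho_0$. Then $\|\theta\|_{W^{k+1,\infty}_y}\le CN$, so the shifts $T_{\pm\theta}$ are uniformly bounded on $H^k$. The identity
\[
w+\theta\Phi_0'-\vf=\theta^2\int_0^1(1-s)T_{s\theta}\Phi_0''\dd s,
\]
the product rule and \eqref{N0} give \eqref{N1}.

We have $|F_{\rm nl}(v)|\le C|v|^2$, and $v$ is bounded by $CY$ in $L^2\cap L^\infty\cap L^2_yL^\infty_x$. Hence $\|F_{\rm nl}(v)\|_*\le CY^2$. Apart from $|\nabla\theta|^2D\Phi_0''$, which is immediate, every other term of $\cN$ is a function of $y$ of size $CY$ in $L^2_y\cap L^\infty_y$ times a derivative of $v$ of order at most two. Since $k\ge2$, this proves the bound on $\cN$.

In $\mathcal R$, the Taylor remainder $f(T_\theta\Phi_0+\vf)-f(T_\theta\Phi_0)-f'(T_\theta\Phi_0)\vf$ has $H^k$-norm at most $C\|\vf\|_{H^k}^2$, and $\|f'(T_\theta\Phi_0)-f'(\Phi_0)\|_{W^{k,\infty}}\le C\varrho$. The derivatives of $T_\theta\Phi_0'-\Phi_0'$ up to order $k$ are bounded by $C\varrho$ in $L^\infty_yL^2_x$, and those of $T_\theta\Phi_0''$ by $C$. Together with
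\begin{equation}\label{eq:shift}
\|T_{\pm\theta}\phi-\phi\|_{L^2}\le\|\theta\|_{L^\infty_y}\|\phi_x\|_{L^2},
\end{equation}
this gives \eqref{N2}.

The second part of \eqref{N3} follows from (Hg), \eqref{N1} and \eqref{eq:shift}. For the first, note that $\Pi\cG e_j=\langle Ge_j,T_\theta\psi\rangle_{L^2_x}$. Its $L^1_y$-norm is at most $\|\psi\|_{L^2_x}\|Ge_j\|_{L^1_yL^2_x}$, which settles the case $\cX=H^k_{\rm ul}$. It is also at most $\|\psi^\top Ge_j\|_{L^1}+\|\psi'\|_{L^2_x}\|\theta\|_{L^2_y}\|Ge_j\|_{L^2}$, which settles the case $\cX=H^k$.
\end{proof}

\subsection{Construction of the phase}
\begin{proposition}\label{prop:phase}
Let $\|w_0\|_{H^k}<\varrho\le\varrho_0$. There is an adapted process $\theta$ that vanishes on $[0,1]$, has $C^1$ paths in every $H^l_y$, and has the following property. Let $\tst=\inf\{t\ge0:N(t)\ge\varrho\}$, and set $\cN$ and $\cG$ to zero after $\tst$. Then, on $[0,\tst]$,
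\begin{gather}
\theta(t)=J(t)w_0+\int_0^tJ(t-s)\cN(s)\dd s+\sigma\int_0^tJ(t-s)\cG(s)\dd W_s,\label{eq:theta}\\
\bv(t)=\bK(t)w_0+\int_0^t\bK(t-s)\cN(s)\dd s+\sigma\int_0^t\bK(t-s)\cG(s)\dd W_s,\label{eq:bv}\\
\mathrm d\vf=[\cL\vf+\dot\theta\Phi_0'-(\Delta_y\theta)D\Phi_0'+\mathcal R]\dd t+\sigma G(t,w)\dd W.\label{eq:vf}
\end{gather}
\end{proposition}
\begin{proof}
Since $J$ vanishes on $[0,1]$, the right-hand side of \eqref{eq:theta} for $t\le j+1$ involves only $w$ and $\theta$ on $[0,j]$, and $\tst\wedge j$. So \eqref{eq:theta} defines $\theta$ by induction on $j$. The map $t\mapsto J(t)$ is smooth with values in the bounded operators from $L^2$ to $H^l_y$. The stochastic term equals $\sigma\int_0^tJ'(t-s)M_s\dd s$, where $M=\int_0^\cdot\cG\dd W$ is continuous in $L^2$. This gives the regularity of $\theta$. Differentiating \eqref{eq:theta} gives the last two components of \eqref{eq:bv}.

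By \eqref{N1}, the truncation in \eqref{eq:w} is inactive up to $\tst$. As $w$ is continuous in $H^2$, equation \eqref{eq:w} holds strongly in $L^2$. Equation \eqref{eq:vf} now follows from the travelling wave equation and
\[
\partial_tT_\theta\Phi_0=-\dot\theta T_\theta\Phi_0',\qquad\Delta_yT_\theta\Phi_0=-(\Delta_y\theta)T_\theta\Phi_0'+|\nabla\theta|^2T_\theta\Phi_0''.
\]

Next put $U=\Phi_0+w$ and $V=T_{-\theta}U=\Phi_0+v$. For a test function $\zeta$, the process $T_\theta\zeta$ is adapted and $C^1$ in $L^2$. The product rule for $\langle U,T_\theta\zeta\rangle$ therefore has no covariation term, and shows that $\mathrm dV=T_{-\theta}\mathrm dU+\dot\theta V_x\dd t$ weakly. Moreover,
\[
T_{-\theta}\Delta_yU=\Delta_yV-2\nabla\theta\cdot\nabla V_x-(\Delta_y\theta)V_x+|\nabla\theta|^2V_{xx}.
\]
Since $\cL(\theta\Phi_0')=(\Delta_y\theta)D\Phi_0'$, we arrive at
\[
\mathrm d(v-\theta\Phi_0')=[\cL(v-\theta\Phi_0')+\cN]\dd t+\sigma\cG\dd W,
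\]
with all terms in $L^2$. Apply Duhamel's formula and add $\Phi_0'$ times \eqref{eq:theta} to obtain the first component of \eqref{eq:bv}.
\end{proof}

\section{Bounds for stochastic integrals}\label{sec:stoch}
Fix an integer $T\ge2$ and a number $\lambda\ge\log T$. For a function $F\ge0$ on $[0,T]$ and a non-decreasing function $\omega$, we write
\[
F\preceq\omega\qquad\text{if}\qquad\int_{t_0}^{t_1}F(t)\dd t\le\omega(t_1-t_0)\quad\text{for all }0\le t_0\le t_1\le T.
\]
From now on $\omega$ denotes the particular function
\[
\omega(\ell)=\|w_0\|_{H^k}^2+\sigma^2\ell+\sigma^2\lambda(1+\ell)^\alpha,\qquad\alpha=\begin{cases}1/2,&d=2,\\1/4,&d\ge3.\end{cases}
\]
Note that $\omega(2\ell+2)\le C\omega(\ell)$. All integrands below are progressively measurable, and bounds on them are assumed to hold pathwise.

\begin{proposition}\label{prop:win}
Let $0<\alpha'<1$ and suppose that $\|\bK(t-s)B(s)\|_{HS(\bH)}\le\delta(1+t-s)^{-1+\alpha'/2}$ for $0\le s\le t\le T$. With probability at least $1-T^2e^{-\lambda}$,
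\[
\Big\|\int_0^t\bK(t-s)B(s)\dd W_s\Big\|_\bH^2\preceq C_{\alpha'}\delta^2\big(\ell+\lambda(1+\ell)^{\alpha'}\big),
\]
where the left side is viewed as a function of $t$ and the right side as a function of $\ell$.
\end{proposition}

\begin{proposition}\label{prop:ph}
Suppose that $[B(s)]\le1$. With probability at least $1-Te^{-\lambda}$,
\[
\max_{j\in\{1,\dots,T\}}\Big\|\int_0^jJ(j-s)B(s)\dd W_s\Big\|_\cP\le C\sqrt{\lambda\,\fl(T)}.
\]
If $\mu\ge1$ and also $\|B(s)\|_{HS(L^2)}\le\varrho\le1$, the right-hand side can be replaced by $C\varrho^{1/3}\sqrt\lambda$.
\end{proposition}

\begin{proposition}[damping]\label{prop:damp}
Let $\tau\le T$ be a stopping time. Let $r$ be a continuous adapted $H^k$-valued solution of $\mathrm dr=[\cL r+F]\dd t+\sigma B\dd W$ on $[0,\tau]$, where $F$ has paths in $L^2(0,\tau;H^k)$. Suppose that $\|B\|_{HS(H^k)}\le\delta$ and $\|r(0)\|_{H^k}^2\le\delta^2\omega(0)$, and put $\Gamma=\|r\|_{L^2}^2+\|F\|_{H^k}^2$. With probability at least $1-2Te^{-\lambda}$, the following holds for all $t\le\tau$ and $A\ge0$: if $\Gamma1_{[0,t]}\preceq A\omega$, then
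\[
\sup_{s\le t}\|r(s)\|_{H^k}^2\le C(A+\delta^2)\omega(0),\qquad\|r\|_{H^k}^21_{[0,t]}\preceq C(A+\delta^2)\omega.
\]
\end{proposition}

\subsection{A concentration inequality}
The next lemma separates the typical size of a stochastic integral from the size of its fluctuations. The method is known \cite{DGW,Leh}; we include the short proof.

\begin{lemma}\label{lem:conc}
Let $\mathcal H$ be a separable Hilbert space with a seminorm $|\cdot|\le\|\cdot\|_{\mathcal H}$. Let $V,\Lambda>0$ be constants and let $\mathcal K$ be an $HS(\mathcal H)$-valued process such that, almost surely,
\[
\int_0^T\|\mathcal K\|_{HS(\mathcal H)}^2\dd s\le V,\qquad\Big|\int_0^T\mathcal Kh\dd s\Big|^2\le\Lambda\int_0^T\|h\|^2\dd s\quad\text{for all }h\in L^2(0,T;\mathcal W_Q).
\]
Then $\bP\big(|\int_0^T\mathcal K\dd W|>\sqrt V+\sqrt{2\Lambda\lambda}\big)\le e^{-\lambda}$. The choice $\Lambda=V$ is always admissible.
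\end{lemma}
\begin{proof}
Let $\mathcal A$ be the event in question and suppose that $\bP(\mathcal A)>0$. For $\epsilon>0$, let $\mathbb Q$ be the measure with density $\rho=(1_{\mathcal A}+\epsilon)/(\bP(\mathcal A)+\epsilon)$. This density is bounded away from zero and infinity. By martingale representation and Girsanov's theorem, there is a square-integrable adapted $h$ such that $\widetilde W=W-\int_0^\cdot h\dd s$ is a Wiener process under $\mathbb Q$ and
\[
\log\rho=\int_0^T\langle h,\mathrm d\widetilde W\rangle+\frac12\int_0^T\|h\|^2\dd s.
\]
Hence $\bE_{\mathbb Q}\int_0^T\|h\|^2\dd s=2\bE_{\mathbb Q}\log\rho\le2\log\frac{1+\epsilon}{\bP(\mathcal A)+\epsilon}$. Writing $\int\mathcal K\dd W=\int\mathcal K\dd\widetilde W+\int\mathcal Kh\dd s$ and using the It\^o isometry under $\mathbb Q$, we get
\[
\big(\sqrt V+\sqrt{2\Lambda\lambda}\big)\mathbb Q(\mathcal A)\le\bE_{\mathbb Q}\Big|\int_0^T\mathcal K\dd W\Big|\le\sqrt V+\Big(2\Lambda\log\frac{1+\epsilon}{\bP(\mathcal A)+\epsilon}\Big)^{1/2}.
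\]
As $\epsilon\downarrow0$ we have $\mathbb Q(\mathcal A)\to1$, so $\lambda\le\log(1/\bP(\mathcal A))$. The last claim is Cauchy--Schwarz.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:win}--\ref{prop:damp}}
\begin{proof}[Proof of Proposition~\ref{prop:win}]
Fix a window $I\subset[0,T]$ of length $\ell$ with integer endpoints. By the stochastic Fubini theorem, the convolution restricted to $I$ is the integral of $\mathcal K(s)=1_{\cdot>s}\bK(\cdot-s)B(s)$ in $\mathcal H=L^2(I;\bH)$. We may take $V=C\delta^2\ell$.

To find $\Lambda$, split the kernel $(1+t)^{-1+\alpha'/2}$ at $t=\ell$. The first part has $L^1$-norm at most $C(1+\ell)^{\alpha'/2}$. The second has $L^2$-norm at most $C(1+\ell)^{(\alpha'-1)/2}$, so it maps $L^2$ to $L^\infty$ with that norm. Convolution with the kernel therefore maps $L^2(0,T)$ to $L^2(I)$ with norm at most $C(1+\ell)^{\alpha'/2}$, and $\Lambda=C\delta^2(1+\ell)^{\alpha'}$ is admissible.

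Apply Lemma~\ref{lem:conc} to each of the at most $T^2$ such windows. Any other window lies in one of these whose length is larger by at most two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ph}]
Fix $j$. We apply Lemma~\ref{lem:conc} with $|\cdot|=\|\cdot\|_\cP$, noting that $\|\Pi B(s)h\|_{L^1_y}\le\|h\|$. Since $\lambda\ge\log T$, it suffices to find $V\le C\fl(T)\log T$ and $\Lambda\le C\fl(T)$.

For $\cP=L^2_y$, take $\mathcal H=L^2_y$. By \eqref{L5} we may take $V=C\fd_{m/2}(T)$. If $m=1$, take $\Lambda=V$. If $m\ge2$, then \eqref{L5} and Hilbert's inequality
\[
\int_0^\infty\!\!\int_0^\infty\frac{\varphi(t)\varphi(t')}{t+t'}\dd t\dd t'\le\pi\|\varphi\|_{L^2}^2
\]
show that $\Lambda=C$ is admissible.

For $\cP=L^\infty_y$, the bound \eqref{L4} gives $\Lambda=C\fd_m(T)\le C\fl(T)$. Let $q(\xi)=(T^{-1/2}+|\xi|)(1+|\xi|^2)^m$, for which $\int q^{-1}\dd\xi\le C\fl(T)$. By Cauchy--Schwarz, the norm $\|h\|_{\mathcal H}^2=C\fl(T)\int q|\hat h|^2\dd\xi$ dominates $\|h\|_{L^\infty_y}^2$. For $t\le T$ we have
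\[
\|p(t)h\|_{\mathcal H}^2\le C\fl(T)(1+t)^{-(m+1)/2}\|h\|_{L^1_y}^2,
\]
so we may take $V=C\fl(T)^2$.

If $\mu\ge1$, then in both cases $\|J(t)B\|_{HS(\mathcal H)}^2\le C\min\{\varrho^2,(1+t)^{-3/2}\}$. We can then take $V=\Lambda=C\varrho^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:damp}]
The process $r$ is the variational solution of a linear equation in the triple $H^{k+1}\subset H^k\subset H^{k-1}$, so It\^o's formula applies to $\varphi=\|r\|_{H^k}^2$; see \cite[Thm.~4.2.5]{LR}. Positivity of $D+D^\top$ and interpolation give $2\langle\cL r,r\rangle_{H^k}\le-3\varphi+C\|r\|_{L^2}^2$. Hence
\begin{equation}\label{D0}
\mathrm d\varphi\le[-2\varphi+C\Gamma+\sigma^2\delta^2]\dd t+\mathrm dM,\qquad\mathrm d\langle M\rangle\le4\sigma^2\delta^2\varphi\dd t,
\end{equation}
for a continuous local martingale $M$.

If $\widetilde M$ is a continuous local martingale starting from zero and $b>0$, then $\widetilde M\le\langle\widetilde M\rangle/(2b)+b\lambda$ for all times, outside an event of probability $e^{-\lambda}$. For each integer $0\le j<T$ we apply this twice: to $M-M_j$ with $b=2\sigma^2\delta^2$, and to $\int_j^\cdot e^{s-j}\dd M_s$ on $[j,j+1]$ with $b=2e\sigma^2\delta^2$. For $j\le t\le\tau$ this gives
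\begin{align}
\int_j^t\varphi\dd s&\le\varphi(j)+C\int_j^t\Gamma\dd s+\sigma^2\delta^2(t-j+2\lambda),\label{D1}\\
e^{t-j}\varphi(t)&\le\varphi(j)+C\int_j^t\Gamma\dd s+C\sigma^2\delta^2(1+\lambda)\qquad\text{if }t\le j+1.\label{D2}
\end{align}
Iterating \eqref{D2} gives the supremum bound. Inserting that bound in \eqref{D1} gives the window bound.
\end{proof}

\section{Deterministic convolutions}\label{sec:det}
For $\gamma\ge\mu$ put $\omega_\gamma=\int_0^T(1+\ell)^{-1-\gamma}\omega(\ell)\dd\ell$. Our choice of $\alpha$ ensures that $\fd_{1+\mu-\alpha}(T)\le C\fl(T)$, so
\begin{equation}\label{eq:omg}
\omega_\gamma\le C\big(\|w_0\|_{H^k}^2+\sigma^2\fd_\gamma(T)+\sigma^2\lambda\,\fl(T)\big).
\end{equation}

\begin{proposition}\label{prop:det}
Let $0\le F\preceq A\omega$ and $\|\phi(s)\|_*\le F(s)$. Then, for $\gamma\ge\mu$,
\begin{gather}
\sup_{t\le T}\int_0^t(1+t-s)^{-\gamma}F(s)\dd s\le C_\gamma A\omega_\gamma,\label{W1}\\
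\Big\|\int_0^t\bK(t-s)\phi(s)\dd s\Big\|_\bH^2\preceq CA^2\omega_\mu\,\omega.\label{W2}
\end{gather}
\end{proposition}
\begin{proof}
Integration by parts bounds the integral in \eqref{W1} by $A(1+t)^{-\gamma}\omega(t)+\gamma A\omega_\gamma$. The first term is at most $C_\gamma A\omega_\gamma$ because $\omega(2\ell+2)\le C\omega(\ell)$.

For \eqref{W2}, expand the square as a double integral and use \eqref{L3}. By symmetry, the first term in \eqref{L3} contributes at most
\[
C\int_0^t(1+t-s)^{-1-\frac m2}F(s)\int_s^tF(s')\dd s'\dd s\le CA\int_0^t(1+t-s)^{-1-\frac m2}\omega(t-s)F(s)\dd s.
\]
The second contributes at most $C(\int_0^t(1+t-s)^{-1-m/4}F(s)\dd s)^2$. Splitting $[0,t]$ into unit intervals bounds one of these two factors by $CA\omega(0)$. The square is thus at most $CA\int_0^tq(\ell)F(t-\ell)\dd\ell$, where
\[
q(\ell)=(1+\ell)^{-1-m/2}\omega(\ell)+(1+\ell)^{-1-m/4}\omega(0).
\]
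Since $\mu\le m/2$, we have $\|q\|_{L^1(0,T)}\le C\omega_\mu$. Integrating over a window and using Fubini's theorem finishes the proof.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}
We continue with an integer $T\ge2$ and $\lambda\ge\log T$, and set
\[
\cE=\|w_0\|_{H^k}+\sigma^2\fd_\mu(T)+\sigma\sqrt{\lambda\,\fl(T)}.
\]
If $\cE\le1$, then $\omega(0)\le\cE^2$, and $\omega_\mu\le C\cE$ by \eqref{eq:omg}. Because $\dot\theta$ is a component of $\bv$, we also have
\begin{equation}\label{eq:time}
\|\nabla\theta(t)\|_{H^{2k}_y}^2+\|\theta(t)-\theta(\lfloor t\rfloor)\|_\cP^2\le C\int_{(t-1)_+}^t\|\bv\|_\bH^2\dd s.
\end{equation}

\begin{proposition}\label{prop:stab}
After decreasing $\varrho_0$, there is a $K\ge2$ with the following property. If $K\cE\le\varrho\le\varrho_0$, then with probability at least $1-4T^2e^{-\lambda}$ we have $\tst>T$ and
\[
Y^2\preceq K\omega,\qquad\sup_{t\le T}\big(\|\vf\|_{H^k}^2+\|\nabla\theta\|_{H^{2k}_y}^2\big)\le K\omega(0),\qquad\sup_{t\le T}N\le K\cE/2.
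\]
\end{proposition}
\begin{proof}
Put $\tau=\tst\wedge T$. By \eqref{L2} and \eqref{N3}, Proposition~\ref{prop:win} applies to $B=\cG$ with $\alpha'=\alpha$ and $\delta=C$, and Proposition~\ref{prop:ph} applies to $\cG/C$. By \eqref{eq:vf}, Proposition~\ref{prop:damp} applies to $r=\vf$ with $\delta=K_g$. Since $\|\vf\|_{L^2}=\|v\|_{L^2}$, the bound \eqref{N2} gives $\Gamma\le C(\|\bv\|_\bH^2+\varrho^2Y^2)$. We work on the intersection of the three events, which has probability at least $1-4T^2e^{-\lambda}$.

For $t\le\tau$, let $A(t)$ be the least $A$ with $Y^21_{[0,t]}\preceq A\omega$. This function is continuous and $A(0)=0$. We estimate the three terms of \eqref{eq:bv} by \eqref{L1}, by \eqref{N2} and \eqref{W2}, and by Proposition~\ref{prop:win}. This gives
\[
\|\bv\|_\bH^21_{[0,t]}\preceq C\big(1+\cE A(t)^2\big)\omega.
\]
Proposition~\ref{prop:damp} then yields a constant $C_0$ such that
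\[
A(t)\le C_0\big(1+\varrho^2A(t)+\cE A(t)^2\big).
\]
If $4C_0\varrho_0^2\le1$ and $16C_0^2\varrho_0\le1$, this excludes the value $A(t)=4C_0$. Hence $A(\tau)\le4C_0$.

Proposition~\ref{prop:damp} and \eqref{eq:time} now give $\|\vf\|_{H^k}^2+\|\nabla\theta\|_{H^{2k}_y}^2\le C\omega(0)$ on $[0,\tau]$. At integer times $j\le\tau$, we estimate \eqref{eq:theta} by \eqref{L1}, \eqref{L4}, \eqref{W1} and Proposition~\ref{prop:ph}:
\[
\|\theta(j)\|_\cP\le C\big(\|w_0\|_{H^k}+\omega_\mu+\sigma\sqrt{\lambda\,\fl(T)}\big)\le C\cE.
\]
By \eqref{eq:time} this extends to all $t\le\tau$. So $N\le K\cE/2<\varrho$ on $[0,\tau]$ for large $K$. As $N$ is continuous, $\tst>T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $\varrho=\varrho_0$ and $\lambda=4\kappa_0\eta/(\sigma^2\fl(T))$. If $\lambda<4\log T$, the claimed bound exceeds one. Otherwise we use $\cE\le4\sqrt{\kappa_0\eta}$. For small $\kappa_0$, Proposition~\ref{prop:stab} and \eqref{N1} give $\sup_{t\le T}\|w\|_\cX<\sqrt\eta$ outside an event of probability $4T^2e^{-\lambda}\le T^4e^{-\lambda}\le Te^{-\lambda/4}$.
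\end{proof}

\section{Asymptotics of the exit time}\label{sec:sharp}
We now assume (HSt) and $w_0=0$. We compare the solution with the Gaussian processes
\[
(Z,\theta_1,\bv_1)(t)=\int_0^t(S,J,\bK)(t-s)\,G(s,0)\dd W_s.
\]
The first component of $\bv_1$ is $v_1=Z+\theta_1\Phi_0'$. It solves
\begin{equation}\label{eq:v1}
\mathrm dv_1=[\cL v_1+\dot\theta_1\Phi_0'-(\Delta_y\theta_1)D\Phi_0']\dd t+G(t,0)\dd W.
\end{equation}
By (HSt), replacing $G(s,0)$ by $G_0$ does not change the law of these processes. Note that \eqref{eq:time} also holds for $(\theta_1,\bv_1)$ and for $(\theta-\sigma\theta_1,\bv-\sigma\bv_1)$.

Fix $L>0$ and a small $\eta$, and take
\[
T=\begin{cases}\lceil L(\sqrt\eta/\sigma^2)^{1/(1-\mu)}\rceil,&\mu<1,\\\lceil\exp(L\eta/\sigma^2)\rceil,&\mu\ge1,\end{cases}\qquad\lambda=3\log T.
\]
In this section constants may depend on $L$, and $o(1)$ refers to $\sigma\downarrow0$ with $\eta$ fixed. If $\mu<1$, then $\sigma^2\lambda\,\fl(T)=o(1)$. If $\mu\ge1$, then $\fl=1$ and $\omega_\mu+\sigma^2\lambda\le C\eta$. In both cases $\cE\le C\sqrt\eta$ for small $\sigma$, so Proposition~\ref{prop:stab} applies with $\varrho=C\sqrt\eta$. We work on the event used in its proof, and discard further events of probability $o(1)$ when needed.

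Put $B=(\cG-G(\cdot,0))1_{[0,\tst)}$. By \eqref{L1}, \eqref{L2} and \eqref{N3},
\[
\|\bK(t)B\|_{HS(\bH)}\le C\min\{\varrho(1+t)^{-1/2},(1+t)^{-a}\}\le C\varrho^{1/4}(1+t)^{-1+\alpha'/2},
\]
where $\alpha'=5/8$ if $d=2$ and $\alpha'=\alpha=1/4$ if $d\ge3$. So \eqref{eq:bv}, \eqref{W2} and Proposition~\ref{prop:win} give
\begin{equation}\label{eq:err}
\|\bv-\sigma\bv_1\|_\bH^2\preceq C\varrho^{1/2}\sigma^2\big(\ell+\lambda(1+\ell)^{\alpha'}\big).
\end{equation}

\subsection{Polynomial timescales}
Integrating by parts in $x$, we can write
\begin{equation}\label{eq:split}
-\Pi\cN=\cQ(\bv)+\nabla\cdot\cQ_1+\cQ_2,
\end{equation}
where $\cQ_1=-2\langle Dv,\psi'\rangle_{L^2_x}\nabla\theta$ and
\[
\cQ(\bv)=-\tfrac12\langle f''(\Phi_0)[v,v],\psi\rangle_{L^2_x}+\dot\theta\langle v,\psi'\rangle_{L^2_x}+(\Delta_y\theta)\langle Dv,\psi'\rangle_{L^2_x}-|\nabla\theta|^2\langle D\Phi_0'',\psi\rangle_{L^2_x}.
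\]
The term $\cQ_2$ collects the cubic Taylor remainder of $f$ and the contribution of $|\nabla\theta|^2Dv_{xx}$. Thus $\cQ$ is a bounded quadratic map from $\bH$ to $L^1_y$, while $\|\cQ_1\|_{L^1_y}\le CY^2$ and $\|\cQ_2\|_{L^1_y}\le C\varrho Y^2$. By \eqref{L1} we may define
\[
\bar\cQ=\sum_j\int_0^\infty\cQ(\bK(t)g_j)\dd t\in L^1_y,\qquad\mathfrak q(\phi)=\int_0^\infty\!\!\int_{\R^m}\cQ(\bK(t)\phi)\dd y\dd t,
\]
and $\mathfrak q$ is a bounded quadratic form on $L^2$.

\begin{lemma}\label{lem:a}
For $\phi\in H^k$ we have
\[
\mathfrak q(\phi)=-\frac12\lim_{t\to\infty}\int_0^t\!\!\int_{\R^d}\psi^\top f''(\Phi_0)[S(s)\phi,S(s)\phi]\dd x\dd y\dd s.
\]
The limit \eqref{eq:a} exists, and $\fa=\sum_j\mathfrak q(g_j)=\int\bar\cQ\dd y$.
\end{lemma}
\begin{proof}
In this proof put $z=S(t)\phi$, $\theta=J(t)\phi$ and $v=z+\theta\Phi_0'$. Let $\cN_2$ be the quadratic part of $\cN$, evaluated at these functions. Then $\int\cQ(\bK(t)\phi)\dd y=-\int\psi^\top\cN_2\dd x\dd y$. Using $\cL z_x=(\cL z)_x-f''(\Phi_0)[\Phi_0',z]$ and $\cL_{\rm tw}\Phi_0''=-f''(\Phi_0)[\Phi_0',\Phi_0']$, we compute
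\begin{align*}
(\partial_t-\cL)(\theta z_x)&=\dot\theta z_x-(\Delta_y\theta)Dz_x-2D\nabla\theta\cdot\nabla z_x+\theta f''(\Phi_0)[\Phi_0',z],\\
(\partial_t-\cL)(\tfrac12\theta^2\Phi_0'')&=\theta\dot\theta\Phi_0''-(\theta\Delta_y\theta+|\nabla\theta|^2)D\Phi_0''+\tfrac12\theta^2f''(\Phi_0)[\Phi_0',\Phi_0'].
\end{align*}
Comparing with $\cN_2$, we find
\[
\cN_2=\tfrac12f''(\Phi_0)[z,z]+(\partial_t-\cL)\Xi,\qquad\Xi=\theta z_x+\tfrac12\theta^2\Phi_0''.
\]
Now $\Xi(0)=0$ and $\int\psi^\top\cL\Xi\dd x\dd y=0$. Integration by parts and \eqref{L1} give
\[
\Big|\int\psi^\top\Xi(t)\dd x\dd y\Big|\le C\|J(t)\phi\|_{L^2_y}\|\phi\|_{L^2}\le C\|\phi\|_{L^2}^2.
\]
The middle expression tends to zero as $t\to\infty$. By dominated convergence, so does its sum over $\phi=g_j$. Integrating in time proves both claims.
\end{proof}

\begin{lemma}\label{lem:erg}
As $T\to\infty$, we have $T^{-1}\sup_{t\le T}\|\int_0^t(\cQ(\bv_1)-\bar\cQ)\dd s\|_{L^1_y}\to0$ in probability.
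\end{lemma}
\begin{proof}
We may replace $G(s,0)$ by $G_0$ and extend $W$ to negative times. The process $\bar\bv(t)=\int_{-\infty}^t\bK(t-s)G_0\dd W_s$ is stationary and ergodic, since the time shift of the increments of $W$ is ergodic. The It\^o isometry gives $\bE\cQ(\bar\bv(0))=\bar\cQ$. Birkhoff's theorem holds for integrable functions with values in a separable Banach space \cite[\S4.2]{Kre}. Hence $t^{-1}\int_0^t\cQ(\bar\bv)\dd s\to\bar\cQ$ in $L^1_y$ almost surely, which gives the claim for $\bar\bv$. It transfers to $\bv_1$ because $\bE\|\bar\bv(t)-\bv_1(t)\|_\bH^2\to0$ by \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
For small $\sigma$ we have $\int_0^TY^2\dd t\le C\sigma^2T$, and \eqref{eq:err} gives $\int_0^T\|\bv-\sigma\bv_1\|_\bH^2\dd t\le C\varrho^{1/2}\sigma^2T$. Fix an integer $t\le T$ and put
\[
M(\ell)=\int_{t-\ell}^t\big(\cQ(\bv)+\cQ_2-\sigma^2\bar\cQ\big)\dd s,\qquad0\le\ell\le t.
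\]
Cauchy--Schwarz and Lemma~\ref{lem:erg} give $\|M(\ell)\|_{L^1_y}\le C\varrho^{1/4}\sigma^2T$, uniformly in $t$ and $\ell$. Since $Y^2\preceq K\omega$, we also have $\|M(\ell)\|_{L^1_y}\le C\omega(\ell)$. Hence
\[
\|M(\ell)\|_{L^1_y}\le C\sigma^2\min\{\varrho^{1/4}T,\ell\}+C\sigma^2\lambda(1+\ell)^\alpha.
\]
Integrating by parts and using \eqref{L4}, we obtain
\[
\Big\|\int_0^tp(\ell)M'(\ell)\dd\ell\Big\|_\cP=\Big\|p(t)M(t)-\int_0^tp'(\ell)M(\ell)\dd\ell\Big\|_\cP\le C\sigma^2(\varrho^{1/4}T)^{1-\mu}+C\sigma^2\lambda\,\fl(T).
\]

Insert \eqref{eq:split} into \eqref{eq:theta}. By \eqref{L4} and \eqref{W1}, the term $\nabla\cdot\cQ_1$ contributes at most $C\omega_{\mu+1/2}$ in $\cP$, and this is $o(1)$ by \eqref{eq:omg}. The stochastic term is $o(1)$ by Proposition~\ref{prop:ph}.

It remains to consider $\sigma^2\int_0^tp(\ell)\bar\cQ\dd\ell$. Let $H_\ell$ be the kernel of $e^{\nu\ell\Delta_y}$. As $\bar\cQ\in L^1_y$ has integral $\fa$, we have $\ell^\mu\|p(\ell)\bar\cQ-\fa H_\ell\|_\cP\to0$ as $\ell\to\infty$. Replacing $p(\ell)\bar\cQ$ by $\fa H_\ell$ therefore costs $o(\sigma^2T^{1-\mu})=o(1)$. Altogether,
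\[
\sup_{t\le T}\Big\|\theta(t)-\sigma^2\fa\int_0^tH_\ell\dd\ell\Big\|_\cP\le C\varrho^{(1-\mu)/4}\sqrt\eta+o(1).
\]
Here non-integer times are covered by \eqref{eq:time}, since $\omega(0)=o(1)$.

The identities $\langle H_\ell,H_{\ell'}\rangle_{L^2_y}=H_{\ell+\ell'}(0)$ and $\max H_\ell=H_\ell(0)=(4\pi\nu\ell)^{-m/2}$ give $\|\int_0^tH_\ell\dd\ell\|_\cP=c_*t^{1-\mu}$. By \eqref{N0}, \eqref{N1} and Proposition~\ref{prop:stab},
\[
\big|\|w\|_\cX-\|\theta\|_\cP\|\Phi_0'\|_{H^k_x}\big|\le C\varrho^2+o(1)\qquad\text{on }[0,T].
\]
Since $\varrho=C\sqrt\eta$, the total error is below $\epsilon\sqrt\eta$ when $\eta$ and then $\sigma$ are small. For $\fa\ne0$, the asymptotics of $\tau_\eta$ follow by taking $L$ large.
\end{proof}

\subsection{Exponential timescales}
\begin{lemma}\label{lem:gauss}
Let $\mu\ge1$ and $G_0\ne0$. Then $0<\Lambda_*<\infty$, and $\sup_{t\le T}\|Z(t)\|_\cX/\sqrt{\log T}\to\sqrt{2\Lambda_*}$ in probability as $T\to\infty$.
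\end{lemma}
\begin{proof}
Positivity of $\Lambda_*$ is clear. By \eqref{L1} we have $\bE\|\bv_1(t)\|_\bH^2\le C$. The bound $V\le C$ in the proof of Proposition~\ref{prop:ph} gives $\bE\|\theta_1(j)\|_\cP^2\le C$. Taking expectations in \eqref{D0} for equation \eqref{eq:v1} gives $\bE\|v_1(t)\|_{H^k}^2\le C$. Since $Z=v_1-\theta_1\Phi_0'$, it follows from \eqref{N0} and \eqref{eq:time} that $\bE\|Z(t)\|_\cX^2\le C$. As $\Lambda_*=\sup_{\zeta,t}\bE\zeta(Z(t))^2$, it is finite.

The inequality \eqref{D2} for a single $j$ holds with probability at least $1-e^{-\lambda}$ for any $\lambda>0$. Use it for $v_1$ with $\lambda=2$, together with \eqref{eq:time} and Markov's inequality. This shows that the medians of $X_j=\sup_{j\le t\le j+1}\|Z(t)\|_\cX$ are bounded by a constant $C$. Each $X_j$ is the supremum of a centred Gaussian family with variances at most $\Lambda_*$. Borell's inequality \cite[Lem.~3.1]{LT} gives $\bP(X_j>C+s)\le e^{-s^2/2\Lambda_*}$, and a union bound over $j<T$ proves the upper bound.

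For the lower bound, let $0<\Lambda''<\Lambda_*$. Choose $\zeta$ and $R$ such that $\Lambda':=\int_0^R\sum_j\zeta(S(t)g_j)^2\dd t>\Lambda''$. Given the noise up to time $(i-1)R$, the variable $\zeta(Z(iR))$ is Gaussian with variance $\Lambda'$. A Gaussian of given variance is most likely to lie in $[-s,s]$ when it is centred. So, with $\mathcal Z$ a standard normal variable,
\[
\bP\Big(\sup_{t\le T}\|Z(t)\|_\cX\le s\Big)\le\big(1-\bP(\sqrt{\Lambda'}|\mathcal Z|>s)\big)^{\lfloor T/R\rfloor}.
\]
For $s=\sqrt{2\Lambda''\log T}$, the right-hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Here $d\ge3$, so \eqref{eq:err} reads $\|\bv-\sigma\bv_1\|_\bH^2\preceq C\varrho^{1/2}\omega$. Also $\omega(0)+\omega_\mu\le C\varrho^2$. Put $\tilde\theta=\theta-\sigma\theta_1$. We estimate its integer-time values using \eqref{eq:theta}, \eqref{W1} and the last part of Proposition~\ref{prop:ph}. With \eqref{eq:time}, this gives
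\[
\sup_{t\le T}\big(\|\tilde\theta\|_\cP+\|\nabla\tilde\theta\|_{H^{2k}_y}\big)\le C(\varrho^2+\varrho^{4/3}+\varrho^{5/4})\le C\varrho^{5/4}.
\]
By \eqref{eq:vf} and \eqref{eq:v1}, the difference $r=\vf-\sigma v_1$ satisfies the equation in Proposition~\ref{prop:damp} up to $\tst\wedge T$. Its noise coefficient is $G(t,w)-G(t,0)$, and
\[
F=(\partial_t\tilde\theta)\Phi_0'-(\Delta_y\tilde\theta)D\Phi_0'+\mathcal R.
\]
By \eqref{N2} and \eqref{N3}, we may take $\delta=C\varrho$, and
\[
\Gamma\le C\big(\|\bv-\sigma\bv_1\|_\bH^2+\varrho^2Y^2\big)\preceq C\varrho^{1/2}\omega.
\]
Hence $\sup_{t\le T}\|r\|_{H^k}\le C\varrho^{5/4}$. Since
\[
w-\sigma Z=(w+\theta\Phi_0'-\vf)-\tilde\theta\Phi_0'+r,
\]
the bounds \eqref{N0} and \eqref{N1} give $\sup_{t\le T}\|w-\sigma Z\|_\cX\le C\eta^{5/8}$. Lemma~\ref{lem:gauss} now shows that, with probability tending to one,
\[
\Big|\sup_{t\le T}\|w(t)\|_\cX-\sqrt{2\Lambda_*L\eta}\Big|\le C\eta^{5/8}.
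\]
Take $L=(1\pm\epsilon)/(2\Lambda_*)$ and then $\eta$ small. With probability tending to one, $\tau_\eta\le T$ for the plus sign and $\tau_\eta>T$ for the minus sign.
\end{proof}

\appendix
\section{Semigroup bounds}\label{app:lin}
\begin{proof}[Proof of Lemma~\ref{lem:lin}]
After a Fourier transform in $y$, the semigroup $S(t)$ becomes $e^{t\cL_\xi}$. Put $P=\Phi_0'\Pi$. We claim that, for some $\beta>0$, the operator norm on $L^2_x$ satisfies
\begin{equation}\label{eq:sym}
\big\|e^{t\cL_\xi}-\chi(t)e^{-\nu t|\xi|^2}P\big\|\le C\big(e^{-\beta t}+|\xi|^2e^{-\beta t|\xi|^2}1_{|\xi|\le1}\big).
\end{equation}
A decomposition of this kind is proved in an $L^\infty$ setting in \cite{RW}; the $L^2$ version is elementary.

The operator $\cL_\xi$ is a bounded perturbation of the sectorial operator $\cL_{\rm tw}$. For small $|\xi|$, perturbation theory gives a simple eigenvalue $z_\xi=-\nu|\xi|^2+O(|\xi|^4)$ with spectral projection $P_\xi=P+O(|\xi|^2)$. Integration of the resolvent along a fixed contour gives $\|e^{t\cL_\xi}(I-P_\xi)\|\le Ce^{-\beta t}$. Since
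\[
|e^{z_\xi t}-e^{-\nu t|\xi|^2}|\le Ct|\xi|^4e^{-\nu t|\xi|^2/2}\le C|\xi|^2e^{-\nu t|\xi|^2/4}
\]
and $1-\chi(t)\le Ce^{-\beta t}$, the claim holds for small $|\xi|$.

For large $|\xi|$ we have $\operatorname{Re}\langle\cL_\xi\phi,\phi\rangle\le-\|\phi\|^2$. For each remaining $\xi$, the analytic semigroup $e^{t\cL_\xi}$ decays exponentially by (HTr). Such decay persists under small bounded perturbations, so it is uniform by compactness. This proves \eqref{eq:sym}, and in particular $S(t)$ is uniformly bounded on $L^2$.

The left side of \eqref{eq:sym} is the norm of the symbol of the first component of $\bK(t)$. The symbol of $p'(t)$, multiplied by $(1+|\xi|)^{2k+1}$, obeys the same bound. By Plancherel's theorem and $\|\hat\phi(\cdot,\xi)\|_{L^2_x}\le C\|\phi\|_{L^1_yL^2_x}$, the first and third components of $\bK(t)\phi$ therefore have norm at most
\[
C\min\big\{(1+t)^{-1}\|\phi\|_{L^2},\ (1+t)^{-1-m/4}\|\phi\|_*\big\}.
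\]

The second component vanishes for $t\le1$. For $t\ge1$ put $q_t(\xi)=(1+|\xi|^2)^{2k}|\xi|^2e^{-\nu t|\xi|^2}$. Then
\[
\sup_\xi q_t\le Ct^{-1},\qquad\sup_\xi\int_1^\infty q_t\dd t\le C,\qquad\int q_t\dd\xi\le Ct^{-1-m/2}.
\]
The first two bounds give \eqref{L1}. The third gives
\[
|\langle\nabla J(t)\phi,\nabla J(t')\phi'\rangle_{H^{2k}_y}|\le C(1+t+t')^{-1-m/2}\|\Pi\phi\|_{L^1_y}\|\Pi\phi'\|_{L^1_y},
\]
and hence \eqref{L2} and \eqref{L3}. The remaining estimates are standard bounds for the heat kernel at times $t\ge1$.
\end{proof}

\section{Explicit examples for the stochastic forcing}\label{app:ex}
\subsection{Weighted noise}
Following \cite[App.~B]{BH}, let $g(u)e=\varpi(y)\tilde g(u)e$. Here $\tilde g\in C^{k+1}(\R^n;\R^n)$ vanishes at $u_\pm$, and $\varpi\in H^{k'}_y\cap L^1_y$ with $k'>k+m/2$. The noise is scalar, with covariance
\[
\sum_je_j(\mathbf x)e_j(\mathbf x')=\exp(-|\mathbf x-\mathbf x'|^2/R^2),\qquad\mathbf x,\mathbf x'\in\R^d.
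\]
It is translation invariant, so (HSt) holds.

The function $\sum_j\sum_{|\gamma|\le k}|\partial^\gamma e_j|^2$ is constant. Summing over unit cubes in $y$, we obtain
\[
\sum_j\|\varpi ze_j\|_{H^k}^2\le C\|\varpi z\|_{H^k}^2\le C\|\varpi\|_{H^{k'}_y}^2\|z\|_{H^k_{\rm ul}}^2.
\]
Cauchy--Schwarz and the bound $\sup_y\|z(\cdot,y)\|_{L^2_x}\le C\|z\|_{H^k_{\rm ul}}$ give
\[
\sum_j\|\varpi ze_j\|_{L^1_yL^2_x}^2\le\|\varpi\|_{L^1_y}\int|\varpi||z|^2\dd\mathbf x\le C\|\varpi\|_{L^1_y}^2\|z\|_{H^k_{\rm ul}}^2.
\]
The map $w\mapsto\tilde g(\Phi_0+w)$ is bounded and Lipschitz from the unit ball of $H^k_{\rm ul}$ into $H^k_{\rm ul}$. Hence (Hg) holds for $\cX=H^k_{\rm ul}$, and therefore also for $\cX=H^k$.

\subsection{A front with non-zero drift}
Take $n=1$, $D=1$ and $f(u)=u-u^3$. Then $\Phi_0(x)=\tanh(x/\sqrt2)$ and $c_0=0$ satisfy (HTw). The operator $\cL_{\rm tw}$ is self-adjoint and non-positive, and $\psi=\Phi_0'/\|\Phi_0'\|_{L^2_x}^2$. Use the noise above with $\varpi\ne0$ and
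\[
\tilde g(u)=(1-u^2)(2^{-1/2}-u),\qquad\text{so that}\qquad\tilde g(\Phi_0)=\Phi_0'+\Phi_0''.
\]
For $\phi=\varpi\tilde g(\Phi_0)$ we have $S(t)\phi=(\Phi_0'+e^{t\cL_{\rm tw}}\Phi_0'')\,e^{t\Delta_y}\varpi$. The functions $f''(\Phi_0)$ and $e^{t\cL_{\rm tw}}\Phi_0''$ are odd, while $\Phi_0'$ is even. So only the cross term contributes in Lemma~\ref{lem:a}. Using $f''(\Phi_0)(\Phi_0')^2=-\cL_{\rm tw}\Phi_0''$, we get
\[
\mathfrak q(\phi)=\|\Phi_0'\|_{L^2_x}^{-2}\int_0^\infty\langle\cL_{\rm tw}\Phi_0'',e^{t\cL_{\rm tw}}\Phi_0''\rangle_{L^2_x}\,\|e^{t\Delta_y}\varpi\|_{L^2_y}^2\dd t<0,
\]
because $\Phi_0''$ is not in the kernel of $\cL_{\rm tw}$.

The sum $\sum_j\mathfrak q(\phi e_j)$ depends only on the covariance of the noise. Writing $e^{-|\mathbf x|^2}=\int\cos(\mathbf z\cdot\mathbf x)\dd\varsigma(\mathbf z)$ with a Gaussian probability measure $\varsigma$, we find
\[
\fa=\int\Big[\mathfrak q\big(\phi\cos(\mathbf z\cdot\mathbf x/R)\big)+\mathfrak q\big(\phi\sin(\mathbf z\cdot\mathbf x/R)\big)\Big]\dd\varsigma(\mathbf z).
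\]
As $\mathfrak q$ is bounded on $L^2$, this tends to $\mathfrak q(\phi)$ as $R\to\infty$. Thus $\fa<0$ for large $R$. This example satisfies the hypotheses of \cite{BH} in every dimension, and by Theorem~\ref{thm:sharp} it attains all timescales in the last two rows of Table~\ref{tab}.

\end{document}
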